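# Normal approximation for empirical spectral projectors without a spectral gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\hat P_J$ be the projector onto the first $J$ empirical principal components of $n$ observations in a Hilbert space, and let $P_J$ be its population counterpart. Limit theorems for $\|\hat P_J-P_J\|_2^2$ based on linearization need the $J$-th eigenvalue gap to exceed the sampling noise. We prove a dimension-free Berry–Esseen theorem in the opposite regime, where many eigenvectors mix. The error, however large, then has Gaussian fluctuations of order one around an explicit centering. For regularly decaying spectra, the limiting variance is a universal function of the kurtosis. For eigenvalues $j^{-\mathfrak a}$, this covers the whole range $\sqrt n\ll J\ll n$.

## 1 Introduction

Let $X$ be a centered random element of a separable Hilbert space with covariance operator $\Sigma=\sum_j\lambda_j\,e_j\otimes e_j$, where $\lambda_1\ge\lambda_2\ge\dots\ge0$. Principal component analysis estimates $P_J=\sum_{j\le J}e_j\otimes e_j$ by the corresponding projector $\hat P_J$ of the empirical covariance operator $\hat\Sigma$ of $n$ independent copies of $X$. Inference on $P_J$ rests on the distribution of
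$$T=\|\hat P_J-P_J\|_2^2 .$$

Limit laws for such errors go back to Dauxois et al. (1982). Koltchinskii and Lounici (2017) and Naumov et al. (2019) gave quantitative versions for Gaussian data. Jirak and Wahl (2024) removed Gaussianity and allowed $J$ to grow. Recent work on high-dimensional subspace errors includes Tran and Vu (2026) and Hu et al. (2026).

These limit laws replace $\hat P_J-P_J$ by its linearization, which requires $\lambda_J-\lambda_{J+1}\gg\lambda_J/\sqrt n$. For $\lambda_j=j^{-\mathfrak a}$, this fails from $J\asymp\sqrt n$ onwards. Yet PCA recovers the subspace with small relative error $T/J$ up to $J=o(n)$. To our knowledge, no limit law for $T$ was available in between.

Random matrix theory describes the mean overlaps of eigenvectors that mix (Ledoit and Péché 2011; Allez and Bouchaud 2012). Hu et al. (2024) and Li et al. (2026) prove central limit theorems for $\operatorname{tr}(f(\hat\Sigma)A)$ with analytic $f$, in dimension proportional to $n$. Analyticity excludes a projector that cuts through the spectrum. For Wigner matrices, sharp windows of indices were treated by Cipolloni et al. (2023).

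We find the law of $T$ when the cut lies inside the spectrum. No regularity of the individual eigenvalues is assumed, and ties are allowed. As an example, let $\lambda_j=j^{-\mathfrak a}$ with $\mathfrak a>1$, and let the Karhunen–Loève coefficients be independent with excess kurtosis $\gamma$. If $\sqrt n\ll J\ll n$, then
$$T-\mu\ \xrightarrow{d}\ \mathcal N\big(0,\ \sigma_0^2+\gamma\sigma_1^2\big),\qquad \sigma_0^2\approx0.2908,\quad\sigma_1^2\approx0.0763,\tag{1.1}$$
with an explicit $\mu\sim2J^2(\mathfrak a^2n)^{-1}\log(n/J)$. The centering diverges, but no normalization is needed, and the limit does not depend on $\mathfrak a$ or $J$.

The proof has three ingredients.

- *A resolvent martingale.* We add the Karhunen–Loève coordinates one at a time and move the spectral parameter to cancel the drift. This is a discrete form of the method of characteristics; see von Soosten and Warzel (2019) and, for related models, Benigni (2020) and Cipolloni et al. (2026). All errors depend only on the number of directions that mix.
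- *A log-determinant expansion.* A smoothed version of $T$ is a derivative of a log-determinant. Li et al. (2026) use this device on the global scale, and our covariance kernel extends theirs.
- *An estimate for eigenvectors at the cut.* It removes the smoothing. Centering the observable to gain smallness is an idea from work on eigenstate thermalization (Cipolloni et al. 2021).

Section 2 collects tools, Section 3 states the results, Section 4 treats examples, and Section 5 contains the proofs.

## 2 Preliminaries

### 2.1 Basic notation

We write $\|\cdot\|_m$ for Schatten norms and $\|\cdot\|$ for Euclidean norms. The Kolmogorov distance is $\mathbf U$, and $Z$ is a standard normal variable. Constants in $\lesssim$ and $\asymp$ depend only on the constants in Assumptions 1 and 2, and on the order of any moment involved.

With $w$ as in Definition 1, $A\prec B$ means $A\lesssim(\log w)^CB$. We write $Y=O_*(B)$ if $\|Y\|_{L^p}\prec B$ for every fixed $p$.

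### 2.2 Tools from probability

Let $\xi\in\mathbb R^n$ have i.i.d. standardized entries with all moments and excess kurtosis $\gamma$. Put $Q[C]=\xi^\top C\xi-\operatorname{tr}C$. Then
$$\|Q[C]\|_{L^p}\lesssim\|C\|_2,\qquad \mathbb E\,Q[C]Q[C']=2\operatorname{tr}CC'+\gamma\sum_iC_{ii}C'_{ii}.\tag{2.1}$$
The bound is Lemma B.26 of Bai and Silverstein (2010). The identity holds for complex symmetric $C,C'$.

Martingale differences $d_k$ in a Hilbert space satisfy, for $p\ge2$ (Pinelis 1994),
$$\Big\|\sum d_k\Big\|_{L^p}^2\lesssim\sum\|d_k\|_{L^p}^2 .\tag{2.2}$$
Real martingale differences satisfy (Haeusler 1988)
$$\mathbf U\Big(\sum d_k,Z\Big)\lesssim\Big(\sum\mathbb Ed_k^4+\mathbb E\Big(\sum\mathbb E_{k-1}d_k^2-1\Big)^2\Big)^{1/5}.\tag{2.3}$$

Finally, for nonnegative sequences, $y_k\le m_k+\sum_{j\le k}c_jy_{j-1}$ for all $k$ implies
$$y_k\le m_k+\sum_{j\le k}c_jm_{j-1}\prod_{j<i\le k}(1+c_i).\tag{2.4}$$

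## 3 Quantitative limit theorems

### 3.1 Assumptions and main quantities

**Assumption 1.** $X=\sum_j\sqrt{\lambda_j}\,\eta_je_j$, where the $\eta_j$ are independent, centered and of unit variance, and $\sup_j\mathbb E|\eta_j|^p\le C_p$ for every $p$. We put $\gamma_j=\mathbb E\eta_j^4-3$.

Given weights $a_j\in[-1,1]$ and a small complex $s$, let $\lambda_j(s)=\lambda_j(1+sa_j)$ and
$$\phi_j(\omega,s)=\frac1{\sqrt n}\,\frac{\lambda_j(s)}{\lambda_j(s)-\omega},\qquad z(\omega,s)=\omega\Big(1-\frac1{\sqrt n}\sum_j\phi_j\Big).$$
We omit $s$ when $s=0$. For $\operatorname{Im}\omega>0$, put
$$N(\omega)=\frac n\pi\arg\omega+\frac1\pi\sum_j\operatorname{Im}\Big[\log\Big(1-\frac{\lambda_j}\omega\Big)-\frac{\lambda_j}{\lambda_j-\omega}\Big].$$

**Definition 1.** A *cut point* is a number $\omega_*=|\omega_*|e^{i\vartheta}$, $0<\vartheta<\pi$, such that
$$\sum_j|\phi_j(\omega_*)|^2=1,\qquad N(\omega_*)=J .$$
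Its *mixing number* is $w=n\sin^2\vartheta$.

The map $z(\omega)$ parametrizes the Marchenko–Pastur equation (Silverstein and Choi 1995). The two equations say that $z(\omega_*)$ is the predicted location of $\hat\lambda_J$, and that the predicted density there is positive. Informally, $w$ counts the population eigenvectors that contribute to the $J$-th empirical one. The proofs do not use these interpretations.

**Assumption 2.** There are a cut point and a constant $M\ge2$ such that:

1. $J>w/M$, and $|\lambda_j-\omega_*|\le M(\lambda_j\wedge|\omega_*|)\sin\vartheta$ whenever $|j-J|\le w/M$;
2. $\sum_j\lambda_j/(\lambda_j+M|\omega_*|)\le(1-1/M)\,n$.

The first condition places the cut in the bulk of the spectrum. The second bounds an effective dimension.

Let $\Gamma_+$ run from $\omega_*$ vertically up to the circle $|\omega|=M|\omega_*|$, and then counterclockwise along it to the negative axis. Let $\Gamma$ be $\Gamma_+$ together with its mirror image, traversed towards $\bar\omega_*$. The *centered weights* are
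$$a_j=\mathbf 1_{\{j\le J\}}-\alpha,\qquad\alpha=\frac{\sum_{j\le J}q_j(\omega_*)}{\sum_jq_j(\omega_*)},\qquad q_j(\omega)=\frac{\lambda_j|\omega|^2}{n|\lambda_j-\omega|^2}.$$
Writing $z_\omega,z_s$ for partial derivatives, define at $s=0$
$$\mathcal D=\frac{z_\omega\partial_s-z_s\partial_\omega}{z},\qquad\ell(F)=\frac1{2\pi i}\int_\Gamma\mathcal DF\,d\omega .$$
Superscripts $(1),(2)$ indicate evaluation at two points $(\omega,s)$. Put
$$\mathcal C=-2\log\Big(1-\sum_j\phi_j^{(1)}\phi_j^{(2)}\Big)+\sum_j\gamma_j\phi_j^{(1)}\phi_j^{(2)},\qquad \mathcal B=\frac12\log\Big(1-\sum_j\phi_j^2\Big)-\frac12\sum_j\gamma_j\phi_j^2 .$$
With the centered weights, we set
$$\mu_0=2J-\frac1{\pi i}\int_\Gamma\sum_{j\le J}\frac{\lambda_j}{\lambda_j-\omega}\,\frac{dz}z,\qquad\mu=\mu_0-2\ell(\mathcal B),\qquad\sigma^2=4(\ell\otimes\ell)(\mathcal C).$$

### 3.2 Main results

**Theorem 1.** *Under Assumptions 1 and 2 there is a constant $w_0$ such that, if $w\ge w_0$, then $\sigma\asymp1$, $|\mu-\mu_0|\lesssim1$ and*
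$$\mathbf U\Big(\frac{T-\mu}\sigma,\,Z\Big)\lesssim w^{-1/50}.$$
*This holds however ties among the empirical eigenvalues are broken.*

The constants involve neither $n$, $J$, the dimension, nor $\lambda_1/\lambda_J$. We have not optimized the exponent.

For spectra that are regular near the cut, the variance is universal. Let $\Sigma$ and $J$ depend on $n$, and put $x_j=\log(\lambda_j/\lambda_J)$.

**Assumption 3.** There are numbers $D=D_n$ with $\sqrt n\ll D\ll n$ such that, with $h=\pi D/n$:

1. for each fixed $v\in\mathbb R$, the index $j=J-\lfloor vDh\rfloor$ is eventually positive and $x_j/h\to v$;
2. $\#\{j:|x_j|\le r\}=O(Dr)$ uniformly for $h\le r\le1$;
3. $\sum_j\lambda_j/(\lambda_j+\lambda_J)=o(n)$.

**Theorem 2.** *Suppose that Assumptions 1 and 3 hold, with $\gamma_j=\gamma$ for all $j$. Then Assumption 2 holds for large $n$ with $M=4$ and $w\sim\pi^2D^2/n$, and*
$$T-\mu_0\ \xrightarrow{d}\ \mathcal N\Big(\frac{1+\gamma}{\pi^2},\ \sigma_0^2+\gamma\sigma_1^2\Big),$$
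*where*
$$\sigma_0^2=\frac{17}{9\pi^2}+\frac{100-24\log2-21\zeta(3)}{6\pi^4},\qquad\sigma_1^2=\frac{26+16\log2}{3\pi^4}-\frac1{2\pi^2}.$$

The limiting variance is positive because $\gamma\ge-2$.

## 4 Applications: specific models

### 4.1 Model I: polynomial decay

**Corollary 1.** *Let $\lambda_j=j^{-\mathfrak a}$ with $\mathfrak a>1$, and let Assumption 1 hold with $\gamma_j=\gamma$. If $\sqrt n\ll J\ll n$, then (1.1) holds, the bound in Theorem 1 is $O((n/J^2)^{1/50})$, and*
$$\mu\sim\frac{2J^2}{\mathfrak a^2n}\log\frac nJ .$$

*Comparison and discussion.* Up to logarithms, the bounds of Jirak and Wahl (2024) are informative for $J\ll n^{1/5}$, and for a single eigenvector for $J\ll\sqrt n$. They approximate $nT$ by a Gaussian quadratic form whose two leading weights are of order $J^2$. Its density is therefore $O(J^{-2})$ (Naumov et al. 2019, Lemma 3).

By Corollary 1, $nT$ concentrates on an interval of length $O(n)$. So for $\sqrt n\ll J\ll n$, the Kolmogorov distance to that approximation has lower limit at least $1/2$. The kurtosis, which is absent from their limit for independent coefficients, also enters.

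Our assumptions on $X$ are stronger than theirs, since we need independent coefficients and high moments. We do not treat $J\lesssim\sqrt n$, nor the estimation of $\mu$ from data.

### 4.2 Model II: proportional dimension

Let the dimension be $d\le Kn$, let $K^{-1}\le\lambda_d\le\lambda_1\le K$, and let $n/K\le J\le d-n/K$. Suppose there is a cut point with $\operatorname{Im}\omega_*\ge K^{-1}$, which is the usual bulk condition.

The first equation in Definition 1 bounds $|\omega_*|$ in terms of $K$. Hence $w\asymp n$, and Assumption 2 holds with some $M=M(K)$. Theorem 1 gives a nondegenerate normal approximation at rate $n^{-1/50}$.

*Comparison and discussion.* Unlike in Hu et al. (2024) and Li et al. (2026), the test function here is an indicator with a random jump inside the spectrum.

## 5 Proofs

We rescale so that $|\omega_*|=1$ and assume that $w$ is large. The weights $a_j$ are arbitrary unless stated otherwise.

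### 5.1 The contour

Parametrize $\Gamma_+$ by arc length as $\omega(t)$. Put $\beta_*=\sin\vartheta$, $\beta=\beta_*+t$ and $E=z(\omega_*)$. For $0\le k\le\infty$, let
$$\zeta_k=\omega\Big(1-\frac1{\sqrt n}\sum_{j\le k}\phi_j\Big),\qquad\rho_k=1-\sum_{j\le k}|\phi_j|^2,\qquad\Theta_k=\Big(1-\sum_{j\le k}\phi_j^{(1)}\phi_j^{(2)}\Big)^{-1}.$$
We write $\rho=\rho_\infty$, $\Theta=\Theta_\infty$ and $\dot\phi_j=\mathcal D\phi_j$. Direct computation gives
$$z_\omega=1-\sum_j\phi_j^2,\qquad z_s=\sum_j\frac{a_j\lambda_j\omega^2}{n(\lambda_j-\omega)^2},\qquad\dot\phi_j=-\frac{z_\omega a_j\omega+z_s}{z}\,\frac{\phi_j}{\lambda_j-\omega}.\tag{5.1}$$

Call $j$ *resonant* if $|j-J|\le w/M$. For such $j$ we have $\lambda_j\asymp1$, $|\lambda_j-\omega_*|\asymp\beta_*$ and $|\phi_j(\omega_*)|^2\asymp1/w$.

**Lemma 1.** *The following hold at $\omega=\omega(t)$.*

1. *For $\lambda\ge0$, $|\lambda-\omega|$ is nondecreasing in $t$ and $\asymp|\lambda-\omega_*|+t$. Moreover $\rho\asymp t/\beta$.*
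2. *$\zeta_k=\rho_k\omega+\sum_{j\le k}q_j$, $\sum_jq_j\lesssim1$, $E\asymp1$, and $\operatorname{dist}(\zeta_k,[0,\infty))\gtrsim\beta\rho_k$.*
3. *$|z|\asymp\operatorname{Re}z_\omega\asymp|z_\omega|\asymp1$, $|z_s|\lesssim1$, and $|\dot\phi_j|\lesssim|\phi_j|/|\lambda_j-\omega|$.*
4. *For the centered weights and $t\le\beta_*$, $|\sum_j\dot\phi_j\bar\phi_j|\lesssim\rho/\beta$.*

*Proof.* (1) On the vertical part, $|\lambda-\omega|^2=|\lambda-\omega_*|^2+2t\beta_*+t^2$. This gives the upper bound on $\rho$, and the resonant indices give the lower bound. On the arc, $t\asymp1$ and $|\lambda-\omega|$ keeps increasing.

(2) The identity is algebraic. We have $q_j\lesssim|\phi_j|^2$ if $\lambda_j\ge1/2$, and $q_j\lesssim\lambda_j/n$ otherwise. So $\sum q_j\lesssim1$ by Assumption 2. The resonant indices give $E=\sum q_j(\omega_*)\gtrsim1$.

For the distance, use $\operatorname{Im}\zeta_k=\rho_k\operatorname{Im}\omega$, except within $1/4$ of the endpoint $-M$. There, use $\zeta_k(-M)\le-1$ and $|\partial_\omega\zeta_k|\le2$.

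(3) We have $\operatorname{Re}z_\omega=\rho+2\sum(\operatorname{Im}\phi_j)^2$. The resonant indices bound this from below if $t\le\beta_*$, and $\rho\gtrsim1$ otherwise. Also $|z-E|\le2t$, and $|z|\gtrsim t$ by (2). The rest follows from (5.1).

(4) Insert $\phi_j\bar\phi_j/(\lambda_j-\omega)=(\phi_j^2-|\phi_j|^2)/(\omega-\bar\omega)$ into (5.1). This yields
$$\sum_j\dot\phi_j\bar\phi_j=\frac{z_\omega\sum_ja_jq_j-\rho z_s}{z(\omega-\bar\omega)} .$$
Now $\sum a_jq_j(\omega_*)=0$ and $q_j(\omega)=q_j(\omega_*)(1+O(t/\beta_*))$. ∎

Define
$$\mathcal L=n\log(-\omega)+\sum_j\Big[\log\Big(1-\frac{\lambda_j(s)}\omega\Big)-\sqrt n\,\phi_j\Big].$$
Differentiation gives
$$\partial_\omega\mathcal L=\frac{nz_\omega}\omega,\qquad\mathcal D\mathcal L=\frac{z_\omega}z\sum_j\frac{a_j\lambda_j}{\lambda_j-\omega}.\tag{5.2}$$
If all $a_j=1$, then $\mathcal D\mathcal L\,d\omega=d(n\log(-z)-\mathcal L)$, and so $\ell(\mathcal L)=N(\omega_*)$. For the centered weights it follows that
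$$\mu_0=2J(1-\alpha)-2\ell(\mathcal L).\tag{5.3}$$

We use two scales,
$$t_0=\beta_*w^{-8/9},\qquad t_1=\beta_*w^{-2/3},$$
and write $\omega_i=\omega(t_i)$ and $z_i=z(\omega_i)$. For functions commuting with conjugation, define the truncated functional
$$\ell_0(F)=\frac1\pi\operatorname{Im}\Big[\int_{t\ge t_0}\mathcal DF\,d\omega+\frac{z_0-E}{z_\omega(\omega_0)}\mathcal DF(\omega_0)\Big].$$
Like $\ell$, it integrates $\mathcal DF$ against a complex measure on $\Gamma$, and it is extended linearly in this form.

### 5.2 Bounds for the mean and the variance

Let $\Psi$ be the vector with coordinates $c\,\phi_{j_1}\cdots\phi_{j_m}$, indexed by all tuples of length $m\ge1$. Here $c^2=2+\gamma_{j_1}$ if $m=1$, and $c^2=2/m$ otherwise. Then $\mathcal C$ is the bilinear product of $\Psi^{(1)}$ and $\Psi^{(2)}$, so $\sigma=2\|\ell(\Psi)\|$. Also
$$\mathcal D_1\mathcal D_2\mathcal C=\sum_j(2\Theta+\gamma_j)\dot\phi_j^{(1)}\dot\phi_j^{(2)}+2\Theta^2\sum_j\dot\phi_j^{(1)}\phi_j^{(2)}\sum_j\phi_j^{(1)}\dot\phi_j^{(2)},\tag{5.4}$$
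and $\operatorname{Re}\Theta^{-1}\ge(\rho^{(1)}+\rho^{(2)})/2$.

**Lemma 2.** *For all weights, $\|\ell_0(\Psi)\|\lesssim\log w$, $|\ell(\mathcal B)|\lesssim1$, and*
$$|(\ell-\ell_0)\mathcal B|+|(\ell-\ell_0)\mathcal L|\lesssim w^{-7/9}.$$
*For the centered weights, $\|(\ell-\ell_0)\Psi\|\lesssim w^{-4/9}$ and $\sigma\asymp1$.*

*Proof.* By Lemma 1, for every $t'\ge0$,
$$\int_{t\ge t'}|\dot\phi_j|\,dt\lesssim|\phi_j(\omega(t'))| .\tag{5.5}$$
Each $|\phi_j|$ decreases along $\Gamma_+$. So the part $t\ge t'$ contributes $\lesssim m\prod_i|\phi_{j_i}(\omega(t'))|$ to $\ell(\phi_{j_1}\cdots\phi_{j_m})$. For $t'\ge\beta_*$ we have $\|\phi(\omega(t'))\|^2\le1-c$. Summing squares, that part contributes $\lesssim\|\phi(\omega(t'))\|$ to $\ell(\Psi)$.

For $t\le\beta_*$, (5.4) at $(\omega,\bar\omega)$ gives $\|\mathcal D\Psi\|\lesssim1/t$. For the centered weights, Lemma 1(4) improves this to
$$\|\mathcal D\Psi\|\lesssim(t\beta_*)^{-1/2}.\tag{5.6}$$
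The upper bounds involving $\Psi$ follow.

Those for $\mathcal B$ follow from $|\mathcal D\mathcal B|\lesssim\sum_j|\phi_j\dot\phi_j|\lesssim1/\beta$ and (5.5). The function $z^{-1}\sum_ja_j\lambda_j/(\lambda_j-\omega)$ has derivative $\lesssim n\sum_j(|\phi_j|^2+q_j)\lesssim n$. Hence $|(\ell-\ell_0)\mathcal L|\lesssim nt_0^2=w^{-7/9}$.

It remains to bound $\sigma$ from below. Let $\omega'=\omega(t')$ with $t'=\kappa\beta_*$, where $\kappa$ is a small constant. The bilinear product of $\ell(\Psi)$ and $\mathcal D\Psi(\bar\omega')$ equals
$$\frac1{2\pi i}\int_\Gamma\mathcal D_1\mathcal D_2\mathcal C(\omega,\bar\omega')\,d\omega .$$
We estimate it in three parts, with constants independent of $\kappa$.

- For $t\ge\beta_*$ we have $|\Theta|\lesssim1$. By (5.5), this part is $O(1/\beta_*)$.
- On the rest of the lower half, $\Theta^{-1}$ is the divided difference of $z$, hence an average of $z_\omega$. So $|\Theta|\lesssim1$, and this part is also $O(1/\beta_*)$.
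- On the rest of the upper half, $\operatorname{Re}\Theta\asymp|\Theta|\asymp\beta_*/(t+t')$. The $t$-derivatives of the vectors $\phi$ and $\dot\phi$ have norms $O(\beta_*^{-1})$ and $O(\beta_*^{-2})$. With Lemma 1(4), the integrand is therefore $2\Theta\|\dot\phi(\omega_*)\|^2+O(\beta_*^{-2})$.

The coefficient $z_\omega a_j\omega+z_s$ in (5.1) takes two values, which differ by $z_\omega\omega$. There are $\gtrsim w$ resonant indices on each side of $J$, so $\|\dot\phi(\omega_*)\|\gtrsim1/\beta_*$. The real part of the product is thus at least $(c\log(1/\kappa)-C)/\beta_*$. Fix $\kappa$ small, and apply (5.6) and the Cauchy–Schwarz inequality. ∎

### 5.3 Resolvent estimates

Let $\xi_j\in\mathbb R^n$ collect the $j$-th Karhunen–Loève coefficients of the sample. Let $\mathbb E_k$ denote conditioning on $\xi_1,\dots,\xi_k$. Define
$$H_k+sB_k=\frac1n\sum_{j\le k}\lambda_j(s)\xi_j\xi_j^\top,\qquad G_k=(H_k+sB_k-\zeta_k)^{-1},$$
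$$R_k=-\frac{\omega G_k}{\sqrt n},\qquad u_k=\operatorname{tr}R_k-\sqrt n .$$
Thus $R_0=n^{-1/2}I$. The Gram matrix $H_\infty$ has the same nonzero eigenvalues as $\hat\Sigma$.

Put $\delta=1/\log w$. For $t\ge t_0$, let $\mathbb D_t$ be the polydisc $\{|\omega-\omega(t)|\le\delta t,\ |s|\le\delta t\}$. To a point of $\mathbb D_t$, or of its conjugate, we attach the values $\beta,\rho_k$ at the center, together with
$$r_k=\frac1{\sqrt n\,\beta\rho_k},\qquad\nu_k=r_k\sqrt{\rho_k},\qquad\epsilon_k=\frac{|\phi_k(\omega(t))|}{\sqrt{\rho_k}},\qquad\nu=\nu_\infty .$$
The letter $\chi$ stands for $1+C\delta$ on the vertical part of $\Gamma$. On the arc, where $\rho\gtrsim1$, it stands for a constant $C$. In both cases $C$ may increase from line to line.

Lemma 1 and the identity $\rho_{k-1}=(1+\epsilon_k^2)\rho_k$ give
$$\epsilon_k\lesssim\nu_k\le\nu\lesssim\Big(\frac{t_0}t\Big)^{1/2}w^{-1/18},\qquad\sum_k\epsilon_k^2\lesssim\log w,\qquad\prod_{j<i\le k}(1+\chi\epsilon_i^2)\lesssim\frac{r_k}{r_j}.\tag{5.7}$$
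On any fixed dilate of $\mathbb D_t$, each $\phi_j$ changes by a factor $1+O(\delta\rho)$, and $\zeta_k$ changes by $O(\delta t)$. In particular,
$$|\Theta_k|^2\le\chi^{(1)}\chi^{(2)}\big/\big(\rho_k^{(1)}\rho_k^{(2)}\big).$$

We often use Cauchy's formula together with Minkowski's inequality. If a random holomorphic function $F$ is $O_*(B)$ at each point of $\mathbb D_t$, then $\mathcal DF=O_*(B/t)$ at the center. In particular, for $c>0$,
$$F=O_*(\nu^c)\text{ on every }\mathbb D_t\quad\Longrightarrow\quad\ell_0(F)=O_*(w^{-c/18}).\tag{5.8}$$

**Lemma 3.** *If $|u_k|\le\delta\sqrt n\beta$ at the center of $\mathbb D_t$, then on any fixed dilate of $\mathbb D_t$,*
$$\|R_k\|_\infty\lesssim r_k,\qquad\|R_k\|_2^2\le\chi/\rho_k,\qquad|u_k|\lesssim\delta\sqrt n\beta .$$

*Proof.* Let $G$ be the value of $G_k$ at the center. There the first bound follows from Lemma 1(2). The second follows from $\|G\|_2^2=\operatorname{Im}\operatorname{tr}G/(\rho_k\beta)$ on the vertical part, and from the first bound on the arc.

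Write $G=U|G|$ with $U$ unitary. Since $-H_k\le B_k\le H_k$, moving away from the center changes $G^{-1}$ by $(H_k+1)^{1/2}\Delta(H_k+1)^{1/2}$, where $\|\Delta\|_\infty\lesssim\delta t$. Hence
$$G_k=|G|^{1/2}(U^*+W)^{-1}|G|^{1/2},\qquad\|W\|_m\lesssim\delta t\,\|(H_k+1)G\|_m\quad(m=2,\infty).$$
As $(H_k+1)G=I+(1+\zeta_k)G$, we get $\|W\|_\infty\lesssim\delta$ and $\|W\|_2\lesssim\delta t\sqrt{n/\rho_k}$. Hölder's inequality gives the two norm bounds. Finally, $|\operatorname{tr}(G_k-G)|\lesssim\|G\|_2\|W\|_2\lesssim\delta n\beta$. ∎

Within step $k$ we write $R=R_{k-1}$ and drop the index $k$ from $\phi,\xi,\epsilon,r$. Put
$$\tilde R=(R^{-1}-\phi)^{-1},\qquad\tilde u=\operatorname{tr}\tilde R-\sqrt n,\qquad Q=Q_k=Q[\tilde R].$$
We have $R_k^{-1}=\tilde R^{-1}-\lambda_k(s)\xi\xi^\top/(\sqrt n\,\omega)$. The Sherman–Morrison formula therefore gives
$$R_k=\tilde R-\phi g\,\tilde R\xi\xi^\top\tilde R,\qquad\tilde R=R+\phi\tilde RR,\qquad g=\frac1{1+\phi(Q+\tilde u)} .\tag{5.9}$$

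Consider the grid $t_0(1+\delta)^m$, $m\ge0$. Every $\mathbb D_t$ lies in the threefold dilate of the polydisc at the preceding grid point. Let $\tau$ be the first $k$ at which one of the following occurs:

(a) $|u_k|>\delta\sqrt n\beta$ at the center of a grid polydisc;

(b) $|\phi_kQ_k|>1/4$ somewhere in $\bigcup_t\mathbb D_t$.

On $\{\tau\ge k\}$, Lemma 3 applies to $R$. Its bounds also hold for $\tilde R$, and $\tilde u=u_{k-1}+O(r)$.

We stop all processes at $\tau$ and multiply $g$ by $\mathbf 1\{|\phi Q|\le1/4\}$. This changes nothing up to time $\tau$, unless (b) occurs at $\tau$. With $g_0=(1+\phi\tilde u)^{-1}=1+O(\delta)$, we then have, for every value of $\xi$,
$$|g|\le2,\qquad g=g_0-g_0^2\phi Q+O(|\phi Q|^2).\tag{5.10}$$
By (2.1), $\phi Q$ is conditionally centered, with conditional $L^p$ norms $\lesssim\epsilon$.

**Lemma 4.** *We have $\mathbb P(\tau<\infty)\lesssim w^{-1}$. On $\{\tau\ge k\}$, at all points of the polydiscs and their conjugates, $\tilde u=O_*(r)$ and*
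$$\operatorname{tr}\tilde R^{(1)}\tilde R^{(2)}=\Theta_{k-1}+O_*(r^{(1)}r^{(2)}),\qquad\sum_i\tilde R^{(1)}_{ii}\tilde R^{(2)}_{ii}=1+O_*(r^{(1)}r^{(2)}).$$

*Proof.* *Step 1: the trace.* Let $C$ be a predictable matrix and $C'=\tilde RC\tilde R$. By (5.9),
$$\operatorname{tr}C(R_k-R)=\phi(1-g_0)\operatorname{tr}C'-\phi^2\operatorname{tr}(C\tilde R^2R)-\phi(g-g_0)\operatorname{tr}C'-\phi g\,Q[C'] .$$
Here $|\operatorname{tr}C'|\le\chi\|C\|_\infty/\rho_k$ and $\|C'\|_2\lesssim r\|C\|_\infty/\sqrt{\rho_k}$.

By (2.1) and (5.10), the last two terms have conditional $L^p$ norm $\lesssim\epsilon r\|C\|_\infty$ and conditional mean $\lesssim\epsilon^2r\|C\|_\infty$. So the increment is a martingale difference of size $O(\epsilon r\|C\|_\infty)$, plus a drift of modulus at most
$$\epsilon^2\|C\|_\infty\big(\chi|u_{k-1}|+O(r)\big).\tag{5.11}$$
Take $C=I$. Then (2.2), (2.4) and (5.7) show that the stopped process satisfies $u_k=O_*(r_k)$.

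*Step 2: the stopping time.* By Cauchy's formula, the conditional $L^p$ norm of the supremum of $|\phi_kQ_k|$ over a dilated grid polydisc is $\lesssim\epsilon_k$. So the probability that (b) occurs at $\tau$ is $\prec\sum_{\rm grid}\nu^{p-2}$.

Since $r_\infty/(\sqrt n\beta)=\nu^2$, Step 1 bounds the probability that only (a) occurs by $\prec\sum_{\rm grid}\nu^{2p}$. Take $p$ large and use (5.7).

*Step 3: two resolvents.* In this step, subscripts $1,2$ label the two points. Put $Y=\operatorname{tr}R_1R_2$ and $\tilde Y=\operatorname{tr}\tilde R_1\tilde R_2=Y+O(r_1r_2)$. With $\Delta$ denoting the $k$-th increment, (5.9) gives
$$\Delta Y=\operatorname{tr}\tilde R_2\Delta R_1+\operatorname{tr}\tilde R_1\Delta R_2-\operatorname{tr}(\tilde R_1-R_1)(\tilde R_2-R_2)+\phi_1\phi_2g_1g_2\big(\tilde Y+Q[\tilde R_1\tilde R_2]\big)^2 .$$
Step 1 covers the first two terms. The third is $O(\epsilon_1\epsilon_2r_1r_2)$.

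For the fourth, note that $|\tilde Y|\lesssim(\rho_1\rho_2)^{-1/2}$ and $\|\tilde R_1\tilde R_2\|_2\lesssim(\nu_1\wedge\nu_2)(\rho_1\rho_2)^{-1/2}$, all at index $k$. Put $\theta=\epsilon_1+\epsilon_2+\nu_1\wedge\nu_2$. The fourth term differs from $\phi_1\phi_2g_{0,1}g_{0,2}\tilde Y^2$ by a variable of conditional $L^p$ norm
$$\lesssim\epsilon_1\epsilon_2\theta(\rho_1\rho_2)^{-1/2}\lesssim(\epsilon_1+\epsilon_2)r_1r_2 .$$
The terms linear in the quadratic forms are centered. So the conditional mean of this variable is
$$\lesssim\epsilon_1\epsilon_2\theta^2(\rho_1\rho_2)^{-1/2}\lesssim(\epsilon_1^2+\epsilon_2^2)r_1r_2 .$$
By Step 1, replacing $g_{0,1}g_{0,2}\tilde Y^2$ by $Y^2$ costs $O_*((\epsilon_1^2+\epsilon_2^2)r_1r_2)$. With the same accuracy,
$$\Theta_k-\Theta_{k-1}=\phi_1\phi_2\Theta_k\Theta_{k-1}$$
equals $\phi_1\phi_2\Theta_{k-1}^2$. Finally,
$$|\phi_1\phi_2(Y^2-\Theta_{k-1}^2)|\le(\chi_1\epsilon_1^2+\chi_2\epsilon_2^2)\,|Y-\Theta_{k-1}| .$$
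Initially $Y=\Theta_0=1$. Now (2.2), (2.4) and (5.7) give the second claim.

*Step 4: the diagonal.* Let $y=\tilde R\xi$. The $L^p$ norm of $y_i^2$ is $\lesssim(\tilde R\tilde R^*)_{ii}$, and $\|\tilde R\tilde R^*\|_2\lesssim r/\sqrt{\rho_k}$. By (5.9), the vector $\operatorname{diag}R_k$ therefore has martingale increments of size $O(\epsilon r)$ and drift $O(\epsilon^2(r+|\tilde u|))$.

By (2.2), $d=\operatorname{diag}\tilde R-n^{-1/2}\mathbf 1$ satisfies $\|d\|=O_*(r)$. The sum in the last claim equals
$$1+n^{-1/2}(\tilde u^{(1)}+\tilde u^{(2)})+\sum_id^{(1)}_id^{(2)}_i ,$$
and $n^{-1/2}\lesssim r$. ∎

### 5.4 A smoothed projector

Let $(\hat\lambda_i,\hat e_i)$ be the eigenpairs of $\hat\Sigma$. For $i\le n$, put $A_i=\sum_ja_j\langle\hat e_i,e_j\rangle^2$ if $\hat\lambda_i>0$, and $A_i=0$ otherwise. In the corresponding eigenbasis of $H_\infty$, the matrix $B_\infty$ has diagonal entries $\hat\lambda_iA_i$.

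Define
$$f(\lambda)=\frac1\pi\operatorname{Im}\Big[\int_{t\ge t_0}k_\lambda(z)\,dz+(z_0-E)k_\lambda(z_0)\Big],\qquad k_\lambda(z)=\frac1z+\frac1{\lambda-z}.$$
Since $\mathcal Dz=0$,
$$\sum_{i\le n}A_if(\hat\lambda_i)=\ell_0\big(\log\det(H_\infty+sB_\infty-z)\big).\tag{5.12}$$

The curve $z(\Gamma_+)$ joins $E$ to the negative axis within the upper half-plane. For $\lambda\ne E$, it follows that
$$\mathbf 1_{\{\lambda>E\}}-f(\lambda)=\frac1\pi\operatorname{Im}\int_{t\le t_0}\big(k_\lambda(z)-k_\lambda(z_0)\big)\,dz .$$
If $|\lambda-E|\ge4t_0$, we bound this through $k_\lambda'$. If $|\lambda-E|<4t_0$, then $f(\lambda)$ is bounded, since the imaginary part of the integral defining it is a change of argument. Thus
$$|f(\lambda)-\mathbf 1_{\{\lambda>E\}}|\lesssim t_0^2\big(1+|\lambda-z_0|^{-2}\big).\tag{5.13}$$

**Proposition 1.** *Let $\mathcal M=\sum_{k\le\tau}\ell_0(\phi_kQ_k)$. On $\{\tau=\infty\}$,*
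$$\sum_iA_if(\hat\lambda_i)=\ell(\mathcal L)+\ell(\mathcal B)+\mathcal M+O_*(w^{-1/18}).$$
*For all weights, $\mathbb E\mathcal M^2\prec1$. For the centered weights, $\mathbf U(2\mathcal M/\sigma,Z)\prec w^{-1/45}$.*

*Proof.* The matrix determinant lemma gives
$$\frac{\det G_{k-1}}{\det G_k}=\Big(1-\frac{\lambda_k(s)}\omega\Big)\frac{1+\phi(Q+\tilde u)}{\det(I+\phi\tilde R)} .$$
Take logarithms and expand. On $\{\tau=\infty\}$, up to a locally constant multiple of $2\pi i$, the log-determinant in (5.12) equals
$$\mathcal L+\sum_k\Big[\phi Q-\frac{\phi^2}2\big(Q^2-\operatorname{tr}\tilde R^2\big)+O_*(\epsilon^2\nu)\Big].$$

Replacing $Q^2$ by $\mathbb E_{k-1}Q^2$ changes the sum by a martingale of size $O_*(\nu)$, because $\sum\epsilon_k^4\prec\nu^2$. By (2.1) and Lemma 4,
$$\phi^2\big(\mathbb E_{k-1}Q^2-\operatorname{tr}\tilde R^2\big)=\phi^2(\Theta_{k-1}+\gamma_k)+O_*(\epsilon^2\nu^2),$$
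with both arguments of $\Theta_{k-1}$ equal. For any two points,
$$\phi^{(1)}_k\phi^{(2)}_k\Theta_{k-1}=\log(\Theta_k/\Theta_{k-1})+O\big((\epsilon_k^{(1)}\epsilon_k^{(2)})^2\big).\tag{5.14}$$
Hence the log-determinant is $\mathcal L+\mathcal B+\sum_k\phi_kQ_k+O_*(\nu)$. The remainder is holomorphic, so (5.8) and Lemma 2 give the first claim.

Let $\mathcal C_k$ be $\mathcal C$ with the sums restricted to $j\le k$. By (2.1), Lemma 4 and (5.14),
$$\sum_{k\le\tau}\mathbb E_{k-1}\big[(\phi_kQ_k)^{(1)}(\phi_kQ_k)^{(2)}\big]=\mathcal C_\tau+O_*(\nu^{(1)}\nu^{(2)}).$$
By (5.8) in each variable, the conditional variance of $\mathcal M$ is
$$(\ell_0\otimes\ell_0)\mathcal C_\tau+O_*(w^{-1/9}).$$
The first term is a partial sum of the squares of the real coordinates of $\ell_0(\Psi)$. It is at most $\|\ell_0(\Psi)\|^2$, with equality if $\tau=\infty$.

By Lemmas 2 and 4, $\mathbb E\mathcal M^2\prec1$. For the centered weights, the conditional variance is within $\prec w^{-1/9}$ of $\sigma^2/4$ in $L^2$. Minkowski's inequality gives
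$$\Big(\sum_k\mathbb E\,\mathbf 1_{\{\tau\ge k\}}\ell_0(\phi_kQ_k)^4\Big)^{1/4}\prec\int_{t\ge t_0}\nu^{1/2}\,\frac{dt}t+\nu(t_0)^{1/2}\lesssim w^{-1/36}.$$
Now apply (2.3). ∎

### 5.5 Eigenvectors near the cut

**Proposition 2.** *For the centered weights,*
$$\mathbb E\,\mathbf 1_{\{\tau=\infty\}}\sum_{i:\,|\hat\lambda_i-E|\le t_1}A_i^2\prec w^{-1/3}.$$

*Proof.* We work at $\omega=\omega_1$, $t=t_1$, and estimate $F_k=\mathcal DR_k$, which starts at $F_0=0$. Here $\beta\asymp\beta_*$ and $\rho\asymp w^{-2/3}$, so
$$\rho_k^{-1/2}\big(\beta^{-1}+\nu_k^2/t\big)\lesssim S_k:=(\beta\rho_k)^{-1}.$$

Consider step $k$ on $\{\tau\ge k\}$. Write $F=F_{k-1}$, $\tilde F=\mathcal D\tilde R$ and $S=S_k$. Cauchy's formula and Lemmas 3 and 4 give
$$\|\tilde F\|_2\prec\frac1{t\sqrt{\rho_k}},\qquad\nu_k\operatorname{tr}\tilde F=O_*(S),\qquad\sqrt{\rho_k}\,\operatorname{tr}(\tilde R^*\tilde F)=O_*(S).\tag{5.15}$$
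The last bound is where the centering is used. Indeed,
$$\operatorname{tr}(\tilde R^*\tilde F)=\mathcal D_1\Theta_{k-1}(\omega,\bar\omega)+O_*(r^2/t),$$
and Lemma 1(4) gives
$$\Big|\sum_{j<k}\dot\phi_j\bar\phi_j\Big|\lesssim\frac\rho\beta+\sum_{j\ge k}\frac{|\phi_j|^2}\beta\lesssim\frac{\rho_k}\beta .$$

Put $y=\tilde R\xi$ and $\dot y=\tilde F\xi$. Differentiating (5.9) yields
$$\tilde F=(I+\phi\tilde R)F(I+\phi\tilde R)+\dot\phi\tilde R^2,\qquad F_k=\tilde F-V,$$
$$V=g^2\big(\dot\phi-\phi^2\xi^\top\tilde F\xi\big)yy^\top+\phi g\,(\dot yy^\top+y\dot y^\top).$$
In particular, $\|\tilde F\|_2\le\chi\|F\|_2+O(S)$. We define the stopped process by these formulas, with the truncated $g$.

*Drift.* Replace $g$ by $1$ and omit the term $\xi^\top\tilde F\xi$. Then $\mathbb E_{k-1}V$ becomes $\dot\phi\tilde R^2+\phi(\tilde F\tilde R+\tilde R\tilde F)$. This equals $\tilde F-F$ up to a Hilbert–Schmidt error $O(\epsilon^2\nu_k^2(\|\tilde F\|_2+S))$.

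To estimate the effect of the replacement, use that for scalar $Y$,
$$\|\mathbb E_{k-1}Y\xi\xi^\top\|_\infty\lesssim(\mathbb E_{k-1}|Y|^2)^{1/2}.$$
Use also $(\mathbb E_{k-1}|g-1|^2)^{1/2}\lesssim\epsilon(1+\sqrt{\rho_k}|\tilde u|)$. We obtain
$$\|\mathbb E_{k-1}(F_k-F)\|_2\lesssim\epsilon^2\nu_k\Big[(1+\sqrt{\rho_k}|\tilde u|)(\|\tilde F\|_2+S)+|\operatorname{tr}\tilde F|\Big].$$
By (5.15) and Lemma 4, this is at most $C\epsilon^2\nu\|F\|_2+O_*(\epsilon^2S)$.

*Variance.* The first part of $V$ has conditional second moment
$$\lesssim\epsilon^2\big(S^2+\nu_k^2\|\tilde F\|_2^2+\nu_k^2|\operatorname{tr}\tilde F|^2\big).$$
The second part has squared norm $2|\phi g|^2(\|\dot y\|^2\|y\|^2+|y^*\dot y|^2)$. By (2.1), in every conditional $L^p$,
$$\|y\|^2=\|\tilde R\|_2^2+O(\nu_k/\rho_k),\qquad y^*\dot y=\operatorname{tr}(\tilde R^*\tilde F)+O(r\|\tilde F\|_2).$$
Combine these with (5.10), (5.15) and $(a+b)^2\le(1+\delta)a^2+2b^2/\delta$. This gives
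$$\mathbb E_{k-1}\|V\|_2^2\le2\chi\epsilon^2\|F\|_2^2+O_*(\epsilon^2S^2).$$

*Summation.* Let $m_k=\mathbb E\|F_k\|_2^2$. Use the orthogonality of the martingale differences, and the Cauchy–Schwarz inequality for the drift. As $\nu$ is smaller than any power of $\delta$,
$$m_k\le C(\log w)^CS_k^2+\sum_{j\le k}2\chi\epsilon_j^2m_{j-1}.$$
By (2.4) and (5.7), $m_k\prec S_k^2\lesssim t_1^{-2}$.

On $\{\tau=\infty\}$,
$$F_\infty=-\frac{z_s}{z\omega}R_\infty+\frac{\omega z_\omega}{\sqrt n\,z}G_\infty B_\infty G_\infty .$$
Hence $\mathbb E\,\mathbf 1_{\{\tau=\infty\}}\|G_\infty B_\infty G_\infty\|_2^2\prec n/t_1^2$. The diagonal entries of this matrix are $\hat\lambda_iA_i/(\hat\lambda_i-z_1)^2$. They have modulus $\gtrsim|A_i|/t_1^2$ when $|\hat\lambda_i-E|\le t_1$. Since $nt_1^2=w^{-1/3}$, the claim follows. ∎

### 5.6 Proof of Theorem 1

Lemma 2 gives the claims on $\sigma$ and $\mu-\mu_0$.

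*Counting eigenvalues.* On $\{\tau=\infty\}$, (5.13) and Lemma 3 give
$$\sum_{i\le n}|f(\hat\lambda_i)-\mathbf 1_{\{\hat\lambda_i>E\}}|\lesssim nt_0^2/\rho(t_0)\asymp w^{1/9}.\tag{5.16}$$
Apply Proposition 1 with all $a_j=1$. With probability $1-O(w^{-1/5})$,
$$\#\{i:\hat\lambda_i>E\}=N(\omega_*)+O(w^{1/9}).\tag{5.17}$$
The proof of (5.17) uses only that $\rho(\omega_*)=0$, the second part of Assumption 2, and the existence of $\gtrsim w$ resonant indices. It does not use $N(\omega_*)=J$.

Since $|z_{\omega\omega}|\lesssim1/\beta_*$ near $\omega_*$, the map $z$ is conformal on a disc of radius $c\beta_*$ around $\omega_*$. So there are points $\omega_\pm=\omega_*+O(t_1)$ with $z(\omega_\pm)=E\pm t_1$. They satisfy $\rho(\omega_\pm)=0$, because $\operatorname{Im}z=\rho\operatorname{Im}\omega$. The other two properties persist with $2M$ in place of $M$.

We have $\pi N=\operatorname{Im}\mathcal L+n\pi$, so (5.2) yields
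$$\mp\big(N(\omega_\pm)-J\big)\asymp n\beta_*t_1=w^{1/3}.$$
Apply (5.17) at $\omega_\pm$. With probability $1-O(w^{-1/5})$, it follows that
$$\mathbf 1_{\{i\le J\}}=\mathbf 1_{\{\hat\lambda_i>E\}}\qquad\text{whenever }|\hat\lambda_i-E|>t_1,$$
and that $\hat\lambda_J>0$.

*Removing the smoothing.* Take the centered weights, and work on these events intersected with $\{\tau=\infty\}$. By (5.13) and Lemma 3,
$$\sum_{|\hat\lambda_i-E|>t_1}|\mathbf 1_{\{i\le J\}}-f(\hat\lambda_i)|\lesssim t_0^2\big(n+\|G_\infty(\omega_1)\|_2^2\big)\lesssim w^{-1/9}.$$
By (5.16) and (5.17), the sum of $|\mathbf 1_{\{i\le J\}}-f(\hat\lambda_i)|^2$ over the remaining indices is $\lesssim w^{1/9}$. The Cauchy–Schwarz inequality and Proposition 2 then show that
$$\sum_{i\le J}A_i-\sum_iA_if(\hat\lambda_i)$$
has $L^2$ norm $\prec w^{-1/9}$ on this event.

Finally,
$$T=2J-2\operatorname{tr}(P_J\hat P_J)=2J(1-\alpha)-2\sum_{i\le J}A_i .$$
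By (5.3), Proposition 1 and Markov's inequality,
$$\mathbb P\big(|T-\mu+2\mathcal M|>w^{-1/20}\big)\lesssim w^{-1/9}.$$
The normal approximation for $\mathcal M$ and $\sigma\asymp1$ complete the proof. ∎

### 5.7 Proof of Theorem 2

*The cut point.* Scale so that $\lambda_J=1$. By Assumption 3, the measures $(nh^2)^{-1}\sum_j\delta_{x_j/h}$ converge vaguely to $dv/\pi$. In the limit, the indices $j\le J$ correspond to $v>0$.

Let $\omega=e^{h(v_0+ix)}$, with $v_0+ix$ in a compact subset of the upper half-plane. The indices with $Rh<|x_j|\le1$ contribute $O(1/R)$ to $\sum|\phi_j|^2$ and to $\sum q_j$. Those with $|x_j|>1$ contribute $o(1)$. Hence $\sum|\phi_j|^2\to1/x$ uniformly.

This sum decreases strictly in $x$. So the equation $\rho=0$ defines a continuous curve $x(v_0)$ for $|v_0|\le1$, which tends uniformly to $1$. On this curve, with $\theta=\arg\omega$,
$$\pi N(\omega)=\sum_j\psi\Big(\frac{\lambda_j}{|\omega|}\Big),\qquad\psi(\lambda)=\arg(1-\lambda e^{-i\theta})+\frac{\theta\lambda^2-\lambda\sin\theta}{|\lambda-e^{i\theta}|^2}.$$

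For $\lambda\ne1$, the difference $\psi(\lambda)-\pi\mathbf 1_{\{\lambda>1\}}$ is odd in $\theta$ and has vanishing derivative at $\theta=0$. Taylor's formula bounds it by $O(1\wedge|\theta/\log\lambda|^3)$ if $|\log\lambda|\le1$, and by $O(\theta^3\lambda/(1+\lambda))$ otherwise. At $\lambda=e^{\theta v}$ it converges to the odd integrable function
$$\arctan v+\frac v{1+v^2}-\frac\pi2\operatorname{sgn}v .$$
Therefore
$$N(\omega)=\#\{j:\lambda_j>|\omega|\}+o(Dh)=J-(v_0+o(1))Dh .$$
The intermediate value theorem gives a cut point $\omega_*=\lambda_Je^{h(i+o(1))}$. Assumption 2 follows with $M=4$ and $w\sim nh^2$.

*The limiting kernel.* Return to $|\omega_*|=1$. Consider a point of $\Gamma$ with $i\operatorname{Im}\omega/h\to\upsilon$, where $\upsilon$ is imaginary and $|\upsilon|>1$. The same tail bounds give $\alpha\to1/2$, $z_\omega\to1$ and $z_s\to-1/(\pi\upsilon)$. Also $|z/\omega-1|=O(h\log(1/h))+o(1)$, so $z\to1$.

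By (5.1), sums of products of two of the factors $\phi_j$ and $2h\dot\phi_j$ converge to the corresponding integrals, against $dv/\pi$, of
$$\varphi(v)=\frac1{v-\upsilon},\qquad\dot\varphi(v)=-\frac{\operatorname{sgn}v-2/(\pi\upsilon)}{(v-\upsilon)^2}.$$
We may pass to the limit in $\ell(\mathcal B)$ and $\sigma$. Near $t=0$ this is justified by (5.6) and $|\mathcal D\mathcal B|\lesssim1/\beta$. The part $t\ge Rh$ is controlled by (5.5), since $\|\phi(\omega(Rh))\|^2\to1/(1+R)$.

Let $K_0,K_1,K_2,K_{12}$ be the integrals of $\varphi\varphi$, $\dot\varphi\varphi$, $\varphi\dot\varphi$, $\dot\varphi\dot\varphi$ at $(\upsilon_1,\upsilon_2)$. For $x,y>1$, write $L=\log(x/y)$, $S=x+y$ and $k=L/(x-y)$. At $(ix,iy)$,
$$K_0=0,\qquad K_1=-\frac2\pi k_x,\qquad K_{12}=\frac4{\pi^2}\Big(\frac1x+\frac1y\Big)k_{xy}.$$
At $(ix,-iy)$,
$$K_0=\frac2S,\qquad K_1=\frac2{\pi S^2}\Big(L-\frac{S-2}x\Big),$$
$$K_{12}=\frac4{S^3}+\frac4{\pi^2xy}\Big(\frac4{S^3}+\frac{(x-y)^2}{xyS^2}+\frac{2(x-y)L}{S^3}\Big).$$
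In both cases, $K_2$ is $K_1$ with $x$ and $y$ exchanged.

*The mean.* At $(ix,ix)$ we have $K_1=1/(\pi x^2)$. Thus $\ell(\mathcal B)\to-(1+\gamma)/(2\pi^2)$, which gives the stated mean.

*The variance for $\gamma=0$.* By (5.4), the limit is
$$\frac1{2\pi^2}\iint_{x,y>1}\Big(\frac8{S^2(S-2)}+\frac8{\pi^2}(F_++F_-)\Big)dx\,dy=\frac2{\pi^2}+\frac4{\pi^4}\iint_{x,y>1}(F_++F_-)\,dx\,dy,$$
where $F_+=(1/x+1/y)k_{xy}+k_xk_y$ and
$$F_-=\frac{S+2}{xyS^2(S-2)}+\frac{(x-y)^2}{x^2y^2S(S-2)}+\frac{(x-y)L}{xyS^2(S-2)}-\frac{L^2}{S^2(S-2)^2}.$$

The function $F_+$ is symmetric and homogeneous of degree $-4$, so
$$\iint F_+=\int_1^\infty\Big(\frac{1+x+x^2}{x^2(x-1)^2}-\frac{(1+x)\log x}{x(x-1)^3}-\frac{\log^2x}{(x-1)^4}\Big)dx=\frac{11}3-\frac{5\pi^2}{18}.$$
Here we integrate by parts and use $\int_1^\infty\log x\,dx/(x(x-1))=\pi^2/6$.

For $F_-$, substitute $p=(x-y)/S$ and $q=1-2/S$. Then $|p|<q<1$ and $L=L(p)=\log\frac{1+p}{1-p}$. The first two terms of $F_-$ give
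$$\int_0^1\Big(\frac2{1+q}-\frac{1-q}2L(q)\Big)dq=\frac12+\log2 .$$
The last two give
$$\int_0^1\Big(\frac{pL\,(p-1-\log p)}{1-p^2}-\frac{L^2}4\Big(\frac1p-1+\log p\Big)\Big)dp=\frac{\pi^2}4-2\log2-\frac78\zeta(3).$$
In this integral, the terms with $\log p$ cancel after one integration by parts. The rest follows from $\int_0^1L^2=\pi^2/3$, $\int_0^1L^2/p=7\zeta(3)/2$ and $\int_0^1L/(1+p)=\pi^2/12$. Adding up gives $\sigma_0^2$.

*The coefficient of $\gamma$.* Integrating $\dot\varphi$ over $\upsilon$ first, we obtain
$$\frac2{\pi^3}\int_0^\infty\Big(\frac1{1+v^2}-\frac2\pi\Big(\frac{\arctan v}v\Big)'\Big)^2dv=\frac2{\pi^3}\Big(\frac\pi4+\Big(\frac6\pi-\frac\pi2\Big)+\frac8{3\pi}\Big(\log2-\frac58\Big)\Big).$$
The three summands are the integrals of the three terms of the expanded square, and the total is $\sigma_1^2$. Theorem 1 now yields Theorem 2. ∎

### 5.8 Proof of Corollary 1

Assumption 3 holds with $D=J/\mathfrak a$, so only the size of $\mu_0$ remains. Scale so that $|\omega_*|=1$, and let $Y(\omega)=\sum_j\lambda_j/(\lambda_j-\omega)$. Then
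$$\mu_0=\frac2\pi\sum_{j\le J}\operatorname{Im}\int_{\Gamma_+}\frac\omega{\omega-\lambda_j}\Big(\frac1\omega-\frac{\omega Y'(\omega)}{nz}\Big)d\omega .$$
The first term in the bracket contributes
$$\frac2\pi\sum_{j\le J}\big(\pi-\arg(\omega_*-\lambda_j)\big)\sim\frac2\pi Dh\log\frac1h\sim\frac{2J^2}{\mathfrak a^2n}\log\frac nJ .$$

The integral analogue of $Y$ is $O(J)$ times $(-\omega)^{-1/\mathfrak a}$. The summand of $Y'$ has total variation $O(\beta^{-2})$ in $j$. Thus $|Y'|=O(J+\beta^{-2})$.

Since $\sum_{j\le J}|\omega-\lambda_j|^{-1}=O(J\log(2+1/\beta))$, the second term contributes $O(J^2/n+\log(n/J))$. This is of smaller order. ∎
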